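\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\sd}[1]{\langle #1\rangle}

\begin{document}
\title{The largest inducibility of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chan, Kr\'al', Mohar and Wood showed that trees other than paths and stars have inducibility at most $1-10^{-35}$.
We determine the optimal bound, which is $768/1063$.
It is attained by the five-vertex wye and by no other tree.
\end{abstract}

\section{Introduction}

How often can one structure occur among the small substructures of a large one?
For graphs, this question goes back to Pippenger and Golumbic~\cite{PG}.
We study the version for trees introduced by Bubeck and Linial~\cite{BL}.

Let $Z_k(T)$ count the $k$-vertex subtrees of a tree $T$.
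A \emph{copy} of a $k$-vertex tree $S$ is a subtree isomorphic to $S$, and the \emph{density} $d(S,T)$ is the number of copies divided by $Z_k(T)$.
The \emph{inducibility} of $S$ is
\[\limsup_{n\to\infty}\ \max_{|T|=n} d(S,T).\]
Bubeck and Linial showed that it equals $1$ only for paths and stars, and asked how close to $1$ it can be for other trees~\cite[Problem 4]{BL}.
Chan, Kr\'al', Mohar and Wood~\cite{CKMW} proved the uniform bound $1-10^{-35}$, and we know of no later improvement.

More is known for the \emph{wye}, the five-vertex tree that is neither a path nor a star.
Let $n_Y$, $n_S$ and $n_P$ count the five-vertex wyes, stars and paths in a tree.
Bubeck, Edwards, Mania and Supko~\cite{BEMS} proved that $n_Y\le 9n_S+n_P+6$ and proposed further inequalities.
The first of these, $29n_Y\le144n_S+42n_P+O(1)$, was established in~\cite[Section IV.3]{B25}; it bounds the inducibility of the wye by $144/173\approx0.832$.
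In the other direction, the caterpillars with internal degrees $2,2,5,7,7,5$ repeated periodically, of the kind studied in~\cite{BEMS}, have limit wye density $96/133\approx0.7218$.

We find the best possible constant in the theorem of~\cite{CKMW}.

\begin{theorem}\label{thm:main}
The inducibility of the wye is $768/1063\approx0.72248$.
Every other tree that is neither a path nor a star has inducibility at most $13/18\approx0.72222$.
\end{theorem}

The second bound is nearly tight, since a six-vertex tree has inducibility at least $5/7$.
Trees with at least six vertices are treated in Sections~\ref{sec:diff}--\ref{sec:three} and the wye in Section~\ref{sec:wye}; Section~\ref{sec:main} combines the results.

Three ideas are taken from~\cite{CKMW}: discharging from other subtrees to the copies of $S$, removing leaves that come last in a fixed order, and extending subtrees along a long path in the host.
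The main new ingredient is a way of locating the center of a copy from its lowest vertex.
It allows the modifications to be reversed without ambiguity.

\section{Preliminaries}

The \emph{core} of a tree is obtained by deleting its leaves.
A \emph{fork} is a leaf of the core, and its \emph{order} is the number of leaves adjacent to it.
Two leaves with a common neighbor are \emph{twins}.
The \emph{spider} $\sd{n_1,\dots,n_d}$ consists of paths (\emph{legs}) of lengths $n_1,\dots,n_d$ with a common end.
We write $D_k=\sd{1,1,k-3}$, so $D_5$ is the wye.
As usual, $e_2(x_1,\dots,x_j)=\sum_{s<t}x_sx_t$.

\paragraph{Hosts.}
A \emph{host} $T$ is obtained from a finite tree $T_0$ by attaching an infinite ray to a leaf.
The direction towards the end of the ray is \emph{up}, so every vertex has a parent and every finite subtree $R$ has a highest vertex, its \emph{top}.
Let $R^{+j}$ be $R$ together with the next $j$ vertices above its top.
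Note that $R^{+j}$ determines $R$ when $j$ is given, and that $R^{+2}$ has no more pairs of twins than $R$.
The \emph{capacity} of a vertex is its degree in $T$ minus one.
We count only the $k$-vertex subtrees at distance at most $2k$ from $T_0$; no others are used below.

\begin{proposition}\label{prop:host}
Let $S$ have $k$ vertices.
Suppose that in every host the number of copies of $S$ is at most $\rho$ times the number of other $k$-vertex subtrees, plus a constant.
Then the inducibility of $S$ is at most $\rho/(1+\rho)$.
\end{proposition}

\begin{proof}
If $T_0$ has maximum degree $\Delta$, the ray adds $O_k(\Delta^{k-2})$ subtrees.
This is $o(Z_k(T_0))$ as $|T_0|\to\infty$, since $Z_k(T_0)\ge\max\{\binom{\Delta}{k-1},|T_0|/k\}$.
\end{proof}

Call $S$ \emph{light} if the hypothesis holds with $\rho=2.6$.
Light trees have inducibility at most $13/18$.
In discharging terms, every $k$-vertex subtree that is not a copy has $2.6$ units of charge, and every copy must receive one unit.

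\paragraph{Anchors.}
Let $r$ be half the diameter of $S$.
The \emph{center} of $S$ is the common midpoint of its longest paths, which is a vertex or the midpoint of an edge.
A subtree $X$ of $T$ is \emph{anchored} at a point $o$ of $X$ if
\begin{itemize}
\item some vertex of $X$ lies at distance $r$ below $o$, and
\item every vertex of $X$ at distance more than $r$ from $o$ lies above $o$, that is, on the upward ray from $o$.
\end{itemize}
Then $o$ is the point at distance $r$ above any lowest vertex of $X$, so \emph{the anchor is unique}.
Every copy of $S$ is anchored at its center, because one half of a longest path goes down.
Hence any isomorphism from an anchored tree to $S$ maps the anchor to the center.

The \emph{depth} of a vertex is its distance from the anchor (in $S$, from the center), and its \emph{successors} are its neighbors of larger depth.
If $R$ is anchored and its top has depth $t$, then $R^{+j}$ has the same anchor, and the new vertices have depths $t+1,\dots,t+j$.
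For each $o$ and each depth, fix an order of the vertices of $T$ of that depth in which those below $o$ come first and the one above $o$ comes last.

\paragraph{Binomial inequalities.}
Given integers $x,y,z\ge0$, write $[i,j]=\binom xi\binom yj$ and $[i,j,l]=[i,j]\binom zl$.
Put $Q(x,y)=[1,2]+[2,1]$, so that
\begin{equation}\label{eq:Q}
Q(x,y)=\frac{xy(x+y-2)}2=x\binom x2+y\binom y2-\frac{(x-y)^2(x+y-1)}2 .
\end{equation}

\begin{lemma}\label{lem:switch}
For all $p,q\ge1$,
\begin{align}
[p,q]&\le1.3\,[p+1,q-1]+1.3\,[p-1,q+1]+1.4\,[p-1,q-1],\label{eq:s1}\\
[p,q]&\le1.3\,[p+1,q-1]+2.6\,[p-1,q+1]+[p-1,q-1].\label{eq:s2}
\end{align}
\end{lemma}

\begin{proof}
First let $p=q=1$.
The difference of the two sides of \eqref{eq:s1} is
\[\tfrac12(x-y)^2+\tfrac1{20}(x-2)(3x-7)+\tfrac1{20}(y-2)(3y-7)\ge0.\]
Inequality \eqref{eq:s2} is immediate for $y\le1$.
For $y\ge2$, use $xy-1.3\binom x2\le(y+0.65)^2/2.6\le2.6\binom y2+1$.

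In general, take a $(p-1)$-subset of $\{1,\dots,x\}$ and a $(q-1)$-subset of $\{1,\dots,y\}$.
Let $x'$ and $y'$ count the elements larger than all chosen ones.
Apply the case $p=q=1$ to $x',y'$ and sum over all choices.
\end{proof}

For a set of pairs, let $[\cdot]$ denote the sum over the set.

\begin{lemma}\label{lem:pair}
Let $p,q\ge1$, $\mathcal M=\{(p,q),(q,p)\}$ and $\mathcal R=\{(p-1,q-1),(q-1,p-1)\}$.
Let $\mathcal N$ consist of the pairs outside $\mathcal M$ that differ from a pair of $\mathcal M$ by $\pm(1,-1)$.
Then
\[[\mathcal M]\le c\,[\mathcal N]+2.6\,[\mathcal R],\]
where $c=3.9$ if $\{p,q\}=\{1,2\}$ and $c=2.6$ otherwise.
\end{lemma}

\begin{proof}
If $|p-q|\ne1$, sum \eqref{eq:s1} over $\mathcal M$.
If $\{p,q\}=\{1,2\}$, use \eqref{eq:Q} and $x\binom x2\le3.9\binom x3+2.6x$.

Now let $q=p+1\ge3$.
We may assume that $u=x-p$ and $v=y-p$ are non-negative.
Multiplying by $(p+1)/[p,p]$ turns $[\mathcal M]$ into $u+v$, and turns $[p+2,p-1]+[p,p-1]$ into
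\[\frac{\frac p{p+2}u(u-1)+p(p+1)}{v+1}\ge\frac{u(u-1)+12}{2(v+1)}\ge\frac25\cdot\frac{(u+1)^2}{v+1}.\]
Add the symmetric bound and use $a^2/b+b^2/a\ge a+b$.
\end{proof}

\begin{lemma}\label{lem:triple}
Let $M\ne\{1,1,1\}$ be a multiset of three positive integers with sum $n$.
The sum of $[i,j,l]$ over the orderings of $M$ is at most $2.6$ times its sum over the other triples that have sum $n$ or $n-2$ and at most one zero entry.
\end{lemma}

\begin{proof}
Suppose that $M$ contains at most one $1$.
Fix one coordinate at a value from $M$, apply Lemma~\ref{lem:pair} to the other two, and sum over all choices.
Each ordering of $M$ occurs three times on the left.
Each triple occurs at most three times on the right.
The coefficient $3.9$ occurs only for triples with a zero entry, and these occur at most twice.
Since $2\cdot3.9=3\cdot2.6$, the claim follows.

If $M=\{1,1,s\}$ with $s\ge2$, fix a coordinate only at the value $1$.
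Each ordering of $M$ now occurs twice on the left.
On the right, triples with sum $n$ occur at most once and those with sum $n-2$ at most twice.
\end{proof}

\section{Inducibility of trees with leaves at different depths}\label{sec:diff}

Throughout Sections~\ref{sec:diff}--\ref{sec:three}, $S$ has $k\ge6$ vertices and is neither a path nor a star, and $T$ is a host.

\begin{lemma}\label{lem:shallow}
Let $i$ be the least depth of a leaf of $S$.
If $i\le r-2$, or if $i=r-1$ and $S$ has twins of depth $r$, then $S$ is light.
\end{lemma}

\begin{proof}
For an anchored tree $X$, let $A(X)$ be the set of its vertices of depth $i$ with no successor in $X$.
Let $B(X)$ consist of all its vertices of depth $r$ but the first one (in the first case), or of those that have an earlier twin (in the second case).
For copies of $S$, the sizes $p=|A(X)|\ge1$ and $q=|B(X)|\ge1$ are constant.
Group the copies by $K=X-A(X)-B(X)$, which has the same anchor as $X$.

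Fix $K$.
Let $\mathcal A$ be the set of vertices of depth $i$ outside $K$ and adjacent to $K$.
Let $\mathcal B$ be the set of vertices of depth $r$ adjacent to $K$ that come after the unique vertex of depth $r$ in $K$ (first case), or after a vertex of $K$ with the same neighbor of depth $r-1$ (second case).
Every vertex of depth $i$ in $K$ has a successor in $K$.
So for all $A\subseteq\mathcal A$ and $B\subseteq\mathcal B$, the tree $X'=K+A+B$ satisfies $A(X')=A$ and $B(X')=B$, and hence determines $K$.
Call $(|A|,|B|)$ its type.

Apply \eqref{eq:s1} with $x=|\mathcal A|$ and $y=|\mathcal B|$.
The copies in the group have type $(p,q)$.
We use the trees of types $(p\pm1,q\mp1)$ and the trees $R^{+2}$ with $R$ of type $(p-1,q-1)$.
Relative to $S$, all of these lose one vertex of depth $i$ and one of depth $r$.
The former gain two vertices of the same depth, and the latter gain two vertices of consecutive depths.
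So the trees are distinct.
None is a copy, except possibly $R^{+2}$ when $i=r-1$ and the new depths are $r-1$ and $r$.
But then $R^{+2}$ has more vertices of depth $r-1$ with a successor than $S$ has.
\end{proof}

For the remaining case we need two more inequalities.

\begin{lemma}\label{lem:num}
Let $y_1,\dots,y_D\ge0$ be integers, $Y=\sum y_i$ and $C=\sum\binom{y_i}2$.
If $D>\ell\ge2$, then
\begin{equation}\label{eq:n1}
Y\binom{D-1}\ell\le2.6\left(\binom D{\ell+2}+\frac12\binom Y2\binom{D-2}{\ell-2}+\binom{D-1}{\ell-1}\right).
\end{equation}
If $D\ge3$, then
\begin{equation}\label{eq:n2}
(D-2)\,e_2(y_1,\dots,y_D)\le2.6\left(Y\binom{D-1}3+(C+1)\binom{D-1}2+Y-\max y_i\right).
\end{equation}
\end{lemma}

\begin{proof}
Divide \eqref{eq:n1} by $\binom{D-2}{\ell-2}$ and put $\theta=\frac{(D-1)(D-\ell)}{\ell(\ell-1)}$.
The left side becomes $Y\theta$, and the three terms in parentheses become
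\[\theta\,\frac{\ell((\ell-1)\theta-1)}{(\ell+1)(\ell+2)},\qquad\frac12\binom Y2,\qquad\frac{D-1}{\ell-1}\ge\max\{1,\sqrt\theta\}.\]
We have $Y\theta-1.3\binom Y2\le(\theta+0.65)^2/2.6$, which settles the case $\theta<1$.
If $\theta=t^2$ with $t\ge1$, the first term is at least $\theta(\theta-1)/6$, and
\[\tfrac{2.6}6\theta(\theta-1)+2.6t-\tfrac{(\theta+0.65)^2}{2.6}\ge t(0.048t^3-0.94t+2.6)-0.17>0.\]

The left side of \eqref{eq:n2} is at most $\binom{D-1}2\sum y_i^2=\binom{D-1}2(2C+Y)$.
So it suffices that
\[Y-0.6C\le2.6\left(\tfrac{D-3}3Y+1+(Y-\max y_i)/\tbinom{D-1}2\right).\]
This is clear for $D\ge5$.
For $D=4$ it follows from $\frac2{15}y-0.6\binom y2\le\frac2{15}$.
For $D=3$ the left side is at most $3\cdot1.4$, and the right side is at least $5.2$ unless $e_2(y_1,y_2,y_3)=0$.
\end{proof}

\begin{lemma}\label{lem:ext}
Suppose that $S$ has $\ell\ge1$ leaves of depth $r-1$, has $m\ge2$ leaves of depth $r$, no two of which are twins, and has no other leaves.
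If $(\ell,m)\ne(1,2)$, then $S$ is light.
\end{lemma}

\begin{proof}
Let $m'=m-1$ if $\ell\ge2$, and $m'=m-2$ if $\ell=1$.
For a copy $X$, let $K$ consist of its vertices of depth at most $r-2$, its first $m'$ vertices of depth $r-1$ that have a successor, and their successors.
As $m'\ge1$, the tree $K$ has the same anchor as $X$.
As $m'<m$, it does not contain the vertex of depth $r-1$ above the anchor.
Group the copies by $K$.

Let $w_1,\dots,w_D$ be the vertices of depth $r-1$ outside $K$ and adjacent to $K$.
The successors of $w_i$ are \emph{available} if $w_i$ comes after all vertices of depth $r-1$ in $K$.
Let $y_i$ be the number of available successors of $w_i$.
A tree has type $(a,b)$ if it is obtained from $K$ by adding $a$ of the vertices $w_i$ and $b$ of their available successors.
Such a tree determines $K$.

If $\ell\ge2$, the copies in the group have type $(\ell+1,1)$, so there are at most $Y\binom{D-1}\ell$ of them.
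There are $\binom D{\ell+2}$ trees of type $(\ell+2,0)$ and at least $\binom Y2\binom{D-2}{\ell-2}$ of type $(\ell,2)$.
These have the wrong number of vertices of depth $r$ to be copies.
We also use the trees $R^{+3}$, where $R$ has type $(\ell-1,0)$ and contains no $w_i$ above the anchor.
There are at least $\binom{D-1}{\ell-1}$ of them, so \eqref{eq:n1} applies.

If $\ell=1$, the group has at most $(D-2)e_2(y_1,\dots,y_D)$ copies.
We use the $Y\binom{D-1}3$ trees of type $(4,1)$, and the $C\binom{D-1}2$ trees of type $(3,2)$ whose two added vertices of depth $r$ are twins.
None of these is a copy.
We also use $R^{+3}$, where $R$ has type $(2,0)$ or $(1,1)$ and contains no $w_i$ above the anchor.
Now \eqref{eq:n2} applies.

In both cases the top of $R$ has depth at most $r-2$.
So $R^{+3}$ either has a vertex of depth $r+1$ or has more vertices of depth at most $r-2$ than $S$.
Hence it differs from all copies and from the other trees used.
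\end{proof}

\section{Inducibility of trees with all leaves at the same depth}\label{sec:same}

In this section all leaves of $S$ have depth $r$, so the forks are exactly the vertices of depth $r-1$.

\begin{lemma}\label{lem:two}
If $S$ has two forks and $S\ne D_k$, then $S$ is light.
\end{lemma}

\begin{proof}
The core is a path with $m\ge1$ edges, and the forks have orders $p\le q$, where $p\ge2$ or $q\ge3$.

Suppose first that $(m,p)\ne(1,1)$.
Group the copies by their core, and apply Lemma~\ref{lem:pair} to the capacities $x,y$ of its ends.
A pair $(i,j)$ stands for the trees obtained by adding $i$ and $j$ leaves to the two ends.
For pairs in $\mathcal N$ we use these trees, which are not copies.
For pairs in $\mathcal R$ we use their extensions $R^{+2}$.
Each tree determines the path it came from, since a zero entry occurs only when $m\ge2$ and the other entry is at least $2$.
Finally, $R^{+2}$ has at most $\binom{p-1}2+\binom{q-1}2$ pairs of twins, fewer than any tree from $\mathcal M\cup\mathcal N$.

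Now let $m=p=1$, so that $S=\sd{1,\dots,1,2}$ with $q\ge3$ legs of length one.
Group the copies by their vertex $v$ of degree $q+1$.
Let $y_1,\dots,y_D$ be the capacities of the neighbors of $v$, and apply \eqref{eq:n1} with $\ell=q$.
The first term counts the stars centered at $v$.
The second is at most half the number of trees formed by $v$, $q$ of its neighbors and two vertices at distance two; each such tree arises from at most two vertices $v$.
The third counts the trees $R^{+3}$, where $R$ consists of $v$ and $q-1$ of its children.
\end{proof}

One family with three forks needs its own argument.

\begin{lemma}\label{lem:special}
Suppose that the core of $S$ is $\sd{n,n,n'}$ with $n'>n$, and that the forks on the two short legs have orders $1$ and $2$.
Then $S$ is light.
\end{lemma}

\begin{proof}
Let $s$ be the order of the third fork.
Fix a copy of the core whose ends have capacities $x,y,z$, with $z$ on the long leg.
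It extends to $[1,2,s]+[2,1,s]$ copies of $S$.
Bound two thirds of this number by Lemma~\ref{lem:pair} applied to the short legs.
Bound the remaining third by \eqref{eq:s2} applied to the short fork of order $2$ and the long fork.
Up to exchanging the first two entries, the following triples occur.
For the last two we use the extensions $R^{+2}$.
\[\begin{array}{l|ccccc}
\text{triple}&(3,0,s)&(1,1,s+1)&(1,3,s-1)&(1,0,s)&(1,1,s-1)\\\hline
\text{coefficient}&2.6&5.2/3&1.3/3&5.2/3&2/3\\
\text{cores, at most}&1&1&2&1&3
\end{array}\]
The last row bounds the number of copies of the core from which one tree arises.
Indeed, the branch vertex of the core is the only vertex of degree at least three adjacent to at most one leaf.
The long leg lies in its unique deepest branch, unless the last entry is zero.

The orders of the forks at distance $n$ from the branch vertex distinguish the first three types from each other and from $S$.
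The last two types are not isomorphic to each other, and their extensions have at most $\binom s2$ and $\binom{s-1}2$ pairs of twins, respectively.
Copies and trees of the first two types have more than $\binom s2$ such pairs, and trees of the third type have more than $\binom{s-1}2$.
So only the third and fourth columns can share a tree, and such a tree pays at most $2.6/3+5.2/3=2.6$.
\end{proof}

\begin{lemma}\label{lem:forks}
If $S$ has at least three forks, then $S$ is light.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:special}, we may assume that $S$ is not of the form treated there.
Group the copies by their center and core.
The first fork of the core lies below the center.
We declare two or three forks \emph{free} and refine the group by fixing the leaves at all other forks.
This determines the multiset of orders of the free forks.

Suppose that there are at least four forks, or at least two forks below the center.
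Let the last three forks be free and apply Lemma~\ref{lem:triple}.
If the leaves fixed at the other forks force their orders to be $1,1,1$, instead also fix the leaf at the first of the three, and apply Lemma~\ref{lem:pair} to the last two.

Otherwise there are three forks and exactly one is below the center.
The core is then $\sd{n,n,n'}$ with $n'>n$, and that fork is on the long leg.
Let the other two be free.
Their orders are not $\{1,2\}$, so Lemma~\ref{lem:pair} applies with $c=2.6$.

In each case $x,y,z$ are the numbers of successors of the free forks in $T$.
The terms on the right count trees with $k$ vertices, which we use directly, and trees $R$ with $k-2$ vertices, for which we use $R^{+2}$.
All these trees keep a leaf at some fork below the center.
So they are anchored there, and they determine their group.
Those of the first kind are not copies, as the numbers of successors of their vertices of depth $r-1$ form the wrong multiset.
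In $R^{+2}$, two vertices of depth $r$ have been replaced by vertices of distinct depths.
So $R^{+2}$ is neither a copy nor of the first kind.
\end{proof}

\section{Inducibility of trees with three leaves}\label{sec:three}

Two families remain: the spiders excluded in Lemma~\ref{lem:ext}, and the trees $D_k$.

\begin{lemma}\label{lem:spider}
If $S=\sd{n,n+1,n'}$ with $n'\ge n+1$, then $S$ is light.
\end{lemma}

\begin{proof}
A \emph{stub} $(R,u,v)$ is obtained from a copy by deleting the leaf of the shortest leg and the leaf of a longest leg, whose neighbors are $u$ and $v$, respectively.
Let $x$ and $y$ count the edges of $T$ outside $R$ at $u$ and $v$.
At most $xy$ copies give this stub.
Adding two leaves at $u$ or at $v$ creates twins, so the result is not a copy.

\textbf{Case $n'\ge n+2$.}
Apply \eqref{eq:s2} with $p=q=1$.
A tree with two leaves added at $u$ arises from at most two stubs.
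A tree with two leaves added at $v$ arises from one stub, and is not of the previous kind.
Each stub needs one further unit, which it takes from $R^{+2}$.
This tree has no twins and arises from at most two stubs.

If $n\ge2$, then $R=\sd{n-1,n+1,n'-1}$.
So $R^{+2}$ has four leaves, or its shortest leg has length $n\pm1$, and it is not a copy.
If $n=1$, then $R$ is a path with at least five vertices and $u$ is its third vertex.
Here $R^{+2}$ is a copy only if the top of $R$ is adjacent to an end of $R$.
In that event use $(R+a)^{+1}$ instead, where $a$ is a leaf added at $u$.
This tree arises from at most two stubs, and it has two vertices of degree three, unlike the other trees used for $n=1$.

\textbf{Case $n'=n+1\ge3$.}
Now $R=\sd{n-1,n,n+1}$ determines the stub.
If a copy has a stub with $(x,y)\ne(1,1)$, assign it to that stub.
Such a stub is paid for by the trees with two added leaves, since $xy\le2\binom x2+2\binom y2$.

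In any other copy, all neighbors of leaves have degree two in $T$.
If its top is not the leaf of the short leg, take one of its stubs.
Then $u$ is not the top of $R$, so $R^{+2}$ is not a copy.
Otherwise, delete the leaves of both long legs and extend by two vertices above the top, which gives $\sd{n,n,n+2}$.
Each resulting tree has no twins and determines the original copy, to which it sends one unit.

\textbf{Case $S=\sd{1,2,2}$.}
Fix a vertex $w$ of degree $g+2\ge3$ whose neighbors have capacities $y_1,\dots,y_{g+2}$.
The $i$th and $j$th neighbors lie on the two long legs of $gy_iy_j$ copies centered at $w$.
Put $s=y_i+y_j$.
Give this pair the $Q(y_i,y_j)$ copies of $D_6$ whose core is formed by the pair and $w$.
Also give it a share $sg(g-1)/6$ of the $\binom{g+1}3\sum_t y_t$ copies of $\sd{1,1,1,2}$ with branch vertex $w$.
As $y_iy_j\le s^2/4$, it receives at least
\[y_iy_j\left(1.3(s-2)+\frac{26\,g(g-1)}{15s}\right).\]
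This is at least $gy_iy_j$ if $s\ge3$ (by the AM--GM inequality when $g\ge2$), and also if $s=2$ and $g\ge3$.

So a deficit occurs only if $y_i=y_j=1$ and $g\le2$, and it is at most $1$.
Suppose that $t\le4$ neighbors have capacity $1$.
At least $t-1$ of them are children of $w$.
Each gives a path with two vertices below $w$ and three above it, and this path determines $w$.
These paths supply $2.6(t-1)\ge\binom t2$ units.
\end{proof}

The next lemma has the least room to spare.

\begin{lemma}\label{lem:D}
The tree $D_k$ is light for every $k\ge6$.
\end{lemma}

\begin{proof}
Put $\rho=2.6$ and $m=k-4\ge2$.
A \emph{stem} is a path of $T$ with $m$ edges whose ends have capacities $x,y\ge1$.
It is the core of $Q(x,y)$ copies, and so needs that much charge.
Let $e$ count the edges outside the stem at its internal vertices.
If $e=0$, the stem is vertical, so it has an upper and a lower end.
A \emph{chain} is a stem with $e=0$ and $x,y\ge2$.

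\textbf{Rules.}
Four pairwise disjoint classes of trees send charge.

(R1) A tree formed by a stem and three leaves at one end sends $\rho$ to the stem.
By \eqref{eq:Q}, the stem still needs
\[\Delta=h(x)+h(y)-\frac{(x-y)^2(x+y-1)}2,\]
where $h(x)=x\binom x2-\rho\binom x3=x(x-1)(x+13)/15$.

(R2) An \emph{arm} at $u$ is a path with $m-1$ edges starting at $u$.
Consider a tree formed by an arm and four more edges at $u$.
It determines the arm if $m\ge3$, and arises from five arms if $m=2$.
If $u$ has capacity $x\le8$, the tree sends $\rho$ to $u$.
Otherwise it sends $\rho/2$ to $u$ and splits $\rho/2$ equally among its arms, and each arm splits its charge equally among the stems that begin with it.
If $u$ is an end of $j$ chains, there are at least $\min\{j,\frac{x+1}5\}\binom x4$ such trees at $u$.

(R3) Let $u$ have capacity $x$ and be the upper end of $d$ chains.
Consider the $d+1$ two-edge paths from $u$ that begin one of these chains or go straight up.
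For each pair of them, extend one to its chain and add any of the $x-1$ remaining edges at $u$.
These $(x-1)\binom{d+1}2$ spiders send $\rho$ each to $u$.
Every other spider $\sd{1,i,j}$ with $i,j\ge2$ sends $\rho$ to its core, which is a stem.

A stem is the core of $xye$ such spiders.
If a spider pays a vertex, then one end of its core has capacity $1$, and the other end either has capacity $1$ or is extended by its parent.
So a stem receives $\rho xye$ if $x,y\ge2$, and at least $\rho(x-1)e$ if $y=1$.

(R4) Take a stem with $e=0$, upper capacity $x$ and lower capacity $y$.
It receives $\rho$ from each of the $y$ paths obtained by adding a child of the lower end and the two vertices above the upper end.
Suppose it is a chain whose lower end is the upper end of another chain.
Then it also receives $\rho$ from the $x$ paths obtained by adding an edge at the upper end and the first two edges of one fixed such chain.

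No path pays twice.
Indeed, the core of a path contains two stems, and if one is a chain then the other has $e\ge1$.
If neither is a chain, only the first part of the rule applies, and it determines the stem.

\textbf{Stems that are not chains.}
We show that these are paid in full, with $4$ units to spare if the stem is vertical and its lower end has capacity $3$ or $4$.
The spare units go to that lower end.

If one capacity is $1$ and the other is $x$, then $\Delta=0,\,1,\,0.4,\,-4.4$ for $x=1,2,3,4$, and $\Delta<0$ for larger $x$.
For $x\in\{2,3\}$, rule (R3) or (R4) supplies at least $\rho$.
It supplies at least $2\rho$ if the stem is vertical with lower capacity $3$.

Now let $x,y\ge2$ and $e\ge1$.
If $\rho e\ge x+y-1$, then $\rho xye\ge Q(x,y)+4$.
Otherwise
\[\Delta-\rho xye\le\bigl(h(x)-1.3ex^2\bigr)+\bigl(h(y)-1.3ey^2\bigr).\]
The term of an end with capacity $x\le8$ is negative, and it is less than $-4$ if $x\in\{3,4\}$.
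Let $x\ge9$.
The arm of the stem at this end begins at most $e+1\le2e$ stems, so (R2) supplies at least $0.13\binom x4/e$.
It remains to check that
\[e\bigl(h(x)-1.3ex^2\bigr)\le0.13\tbinom x4 .\]
For $9\le x\le12$ the left side is positive only if $e=1$, when it equals $0.3$, $8$, $18.7$ and $32.8$, respectively, which suffices.
For $x\ge13$ it is at most $h(x)^2/(5.2x^2)$, and we need
\[\frac{(x-1)(x+13)^2}{x(x-2)(x-3)}\le6.3375 .\]
This holds for $x=13$, and the fraction is decreasing.

\textbf{Chains.}
Consider a chain with upper capacity $x$ and lower capacity $y$.
Put $\epsilon=1$ if the second part of (R4) applies, and $\epsilon=0$ otherwise.
The chain still needs
\[\bigl(h(x)-\rho x\bigr)+\bigl(h(y)-\epsilon\rho y\bigr)-s,\quad\text{where } s=(x-y)\left(\tbinom x2-\tbinom y2-(1-\epsilon)\rho\right).\]
Define $\beta$ and $\gamma$ by the table below, with $\gamma(x)=11$ and $\beta(x)=h(x)-\rho x+11$ for all $x\ge4$.
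The lower end pays $h(y)-\epsilon\rho y-\gamma(y)$, which may be negative, and the upper end pays $\beta(x)$.
This suffices provided that $h(x)-\rho x+\gamma(y)-s\le\beta(x)$.
For $x\ge4$ this holds since $s\ge0$.
For $x=2$ and $y=2$, $y=3$, $y\ge4$, the left side is at most $-1.2$, $1.2$, $-2.2$.
For $x=3$ the corresponding bounds are $1.2$, $5$, $6.6$.
\[\begin{array}{l|rrrrrrr}
x&2&3&4&5&6&7&8\\\hline
h(x)&2&6.4&13.6&24&38&56&78.4\\
\gamma(x)&2&6.4&11&11&11&11&11\\
\beta(x)&1.2&6.6&14.2&22&33.4&48.8&68.6\\
\phi(x)&-1.4&1.4&6.4&12.8&27.8&52.8&96.6\\
h(x)-\rho x-\gamma(x)&-5.2&-7.8&-7.8&0&11.4&26.8&46.6\\
\rho\binom x4&0&0&2.6&13&39&91&182
\end{array}\]
Here $\phi(x)=\max_{d\ge1}\bigl(d\beta(x)-\rho(x-1)\binom{d+1}2\bigr)$.

\textbf{Vertices.}
Let $u$ have capacity $x$ and be the upper end of $d$ chains and the lower end of $\eta\in\{0,1\}$ chains, with $j=d+\eta\ge1$.

First let $x\le8$.
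By (R2), $u$ receives at least $\rho\binom x4$.
If $d=0$, this covers its payment $h(x)-\gamma(x)$.
If $d\ge1$, its payments minus its income from (R3) are at most $\phi(x)+\eta(h(x)-\rho x-\gamma(x))$.
When $\eta=0$ and $x\in\{3,4\}$, it also receives $4$ units from the stem going straight up from $u$.
The table shows that this suffices, except when $x=6$ and $\eta=1$.
In that case $j\ge2$, so (R2) gives $21\rho>27.8+11.4$.

Finally, let $x\ge9$.
Each payment is at most $h(x)\le1.3\binom x4$, so (R2) suffices if $j\le(x+1)/5$.
Otherwise $d\ge1$ and each payment is at most $\beta(x)$.
The payments minus the income from (R3) are then at most
\[j\beta(x)-\rho(x-1)\binom j2\le\frac{h(x)^2}{5.2(x-1)}\le1.3\binom{x+1}5,\]
which (R2) supplies.
The first inequality uses $\beta(x)+1.3(x-1)\le h(x)$.
The second says that $\frac{x(x+13)^2}{(x+1)(x-2)(x-3)}\le12.675$; this holds for $x=9$, and the fraction is decreasing.
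\end{proof}

\section{Inducibility of the wye}\label{sec:wye}

Write $c(v)$ for the capacity of $v$.
As in~\cite{BL,BEMS}, we count by middle edges and middle vertices:
\begin{equation}\label{eq:count}
n_Y=\sum_{uv}Q(c(u),c(v)),\quad n_S=\sum_v\binom{c(v)+1}4,\quad n_P=\sum_ve_2\bigl(c(u):u\sim v\bigr).
\end{equation}
Put $\omega=768/295$ and $G=378-138\omega\approx18.732$.
We will show that $B(a,p)$, defined next, bounds the contribution to $n_Y-\omega(n_S+n_P)$ of a vertex of capacity $a$ and its descendants, when its parent has capacity $p$.
For $p\le3$, let
\begin{align*}
B(1,1)&=G,\qquad B(a,1)=G+\omega a\quad(a\ge2),\\
(B(a,2))_{a\ge1}&=(1+G-2\omega,\ 20.1,\ 25,\ 28,\ 31,\ 31,\ 31,\dots),\\
(B(a,3))_{a\ge1}&=(3+G-3\omega,\ 20,\ 26,\ 31,\ 37,\ 37,\ 37,\dots).
\end{align*}
For $p\ge4$, let $B(a,p)=\lambda_pa-\omega a^2/2-\delta_p(a)$, where
\[\lambda_4=62-\tfrac{35}2\omega,\quad\lambda_5=20.5,\quad\lambda_6=46-\tfrac{23}3\omega,\quad\lambda_7=33.8,\quad\lambda_p=\tfrac{2p^2+1}3\ \ (p\ge8).\]
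Here $\delta_p(a)=0$ if $p\ge7$ or $6\mid a$.
Otherwise $\delta_4(a)=0.8$, $\delta_6(a)=88-\frac{101}3\omega\approx0.353$, and $\delta_5(a)$ is $3.4$ for $a\le3$, $2$ for $a=4$ and $1$ for $a\ge5$.
Finally, define
\begin{align*}
\psi(a,p)&=\max\Bigl\{\sum_{i=1}^jB(b_i,a)-\omega\,e_2(p,b_1,\dots,b_j):\ 0\le j\le a,\ b_i\in\{1,2,\dots\}\Bigr\},\\
L(a,p)&=Q(a,p)-\omega\tbinom{a+1}4+\psi(a,p).
\end{align*}

\begin{lemma}\label{lem:LB}
$L(a,p)\le B(a,p)$ for all $a,p\ge1$.
\end{lemma}

\begin{proof}
\textbf{Evaluating $\psi$.}
We have $\psi(1,1)=G$, and $\psi(1,p)=\max\{0,G-\omega p\}$ for $p\ge2$.

For $a\in\{2,3\}$ we have $B(b,a)-B(1,a)\le3\omega(b-1)$.
So an entry $b_i$ can be replaced by $1$ whenever $p$ and the other entries sum to at least $3$.
It therefore suffices to consider lists of ones, lists $(b)$, and lists $(b,1)$, where $b\le5$.

For $a\ge4$, the function $\delta_a$ vanishes on the multiples of $6$ and is non-negative and non-increasing on the other positive integers.
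Hence it is subadditive, and $\sum B(b_i,a)-\omega e_2(b_1,\dots,b_j)\le B(\sum b_i,a)$.
Thus
\begin{equation}\label{eq:psi}
\psi(a,p)=\max\Bigl\{0,\ \max_{b\ge1}\bigl((\lambda_a-\omega p)b-\omega b^2/2-\delta_a(b)\bigr)\Bigr\}.
\end{equation}

\textbf{The range $a\le7$.}
These formulas give the following table.
For each $a$, the upper entry is $L(a,p)$ rounded up and the lower entry is $B(a,p)$ rounded down.
\[\begin{array}{c|rrrrrrrr}
a\backslash p&1&2&3&4&5&6&7&8\\\hline
1&*&*&*&14.32&15.72&18.12&21.51&28\\
 &&&&14.33&15.79&24.38&32.49&41.69\\\hline
2&22.61&20.04&19.83&21.63&26.51&36&49&64\\
 &23.93&20.1&20&26.87&32.39&46.52&62.39&80.79\\\hline
3&*&24.74&25.93&31.82&43.31&60.40&81.40&105.40\\
 &&25&26&36.80&46.38&66.05&89.68&117.28\\\hline
4&*&26.30&30.36&41.04&58.31&*&112.99&146.99\\
 &&28&31&44.13&59.17&&114.37&151.17\\\hline
5&31.47&30.85&35.86&48.47&68.29&97.11&135.95&180.95\\
 &31.74&31&37&48.86&68.95&97.30&136.45&182.45\\\hline
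6&29.03&27.90&35.36&*&76.11&*&151.27&201.75\\
 &34.35&31&37&&76.13&&155.93&211.13\\\hline
7&25.68&23.79&31.50&48.81&75.72&112.24&158.36&214.09\\
 &36.95&31&37&50.50&78.71&118.14&172.81&237.21
\end{array}\]
A star marks exact equality.
For $a=1$ this holds by definition.
For $(a,p)=(4,6)$, $(6,6)$, $(6,4)$, $(4,1)$, the optimal lists are $(\,)$, $(4)$, $(6)$, $(6)$, and both sides equal
\[96-5\omega,\qquad276-64\omega,\qquad372-123\omega,\qquad378-134\omega,\]
respectively.
For $(3,1)$ the optimal list is $(1,1,1)$, and $L(3,1)=12+3G-16\omega$.
This equals $G+3\omega$ precisely because $295\omega=768$.

Put $\mu_p=\lambda_p-\binom p2$, which equals $(p+1)(p+2)/6$ for $p\ge8$.
When $p\ge8$ increases by one, $B(a,p)-Q(a,p)$ increases by $a(p+2)/3-\binom a2>0$, while $\psi(a,p)$ does not increase.
This settles $a\le7$ for all $p$.

\textbf{The range $a\ge8$.}
By \eqref{eq:psi}, $\psi(a,p)\le(\lambda_a-\omega p)^2/(2\omega)$, and so
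\[L(a,p)\le\kappa_a-p\mu_a+a\tbinom p2+\omega p^2/2,\quad\text{where }\kappa_a=\lambda_a^2/(2\omega)-\omega\tbinom{a+1}4.\]
The quartic polynomials $\kappa_a$ and $\kappa_a+\omega a^2/2-10a$ are concave for $a\ge8$.
At $a=8,9,10$ their values are approximately $27.1,\,20.3,\,3.0$ and $30.4,\,35.7,\,33.2$.
So for integers $a\ge8$ they are at most $28$ and $36$, respectively.
Also $\mu_a\ge a+7\ge15$.

For $p\le3$ we get $L(a,p)\le28-7p+\omega p^2/2<31\le B(a,p)$.
For $p\ge4$,
\[B(a,p)-L(a,p)\ge a\mu_p+p\mu_a-\omega(a^2+p^2)/2-\kappa_a-\delta_p(a).\]
If $4\le p\le7$, then $\mu_p\ge10$ and $\delta_p(a)\le1$, so the right side is at least $15p-\omega p^2/2-37>0$.
If $p\ge8$, then $a\mu_p\ge\frac43p^2+32$ and $p\mu_a\ge\frac43a^2+32$, so it is at least $64-28>0$.
\end{proof}

\begin{theorem}\label{thm:wye}
The inducibility of the wye is $768/1063$.
\end{theorem}

\begin{proof}
For a non-leaf vertex $v$ of a host, let $F(v)$ be the sum of
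\[Q\bigl(c(w),c(\text{parent of }w)\bigr)-\omega\tbinom{c(w)+1}4-\omega\,e_2\bigl(c(u):u\sim w\bigr)\]
over $w=v$ and all descendants $w$ of $v$.
Leaves contribute zero.
If $v$ has capacity $a$ and its parent has capacity $p$, then induction from the leaves and Lemma~\ref{lem:LB} give $F(v)\le L(a,p)\le B(a,p)$.
Taking $v$ to be the third vertex of the ray outside $T_0$ yields $n_Y\le\omega(n_S+n_P)+G$.
By Proposition~\ref{prop:host}, the inducibility is at most $\omega/(1+\omega)=768/1063$.

For the lower bound, take vertices $u_1,\dots,u_n$ and join consecutive ones by paths with three edges.
Attach to each $u_i$ two paths $u_iv_1\cdots v_6$, and add leaves so that $v_1,\dots,v_6$ have degrees $2,2,5,7,7,5$.
By \eqref{eq:count}, up to bounded errors,
\begin{align*}
n_Y&=\bigl(4\cdot3+2(6+96+180+96)\bigr)n=768n,\\
n_S&=\bigl(1+2(5+35+35+5)\bigr)n=161n,\\
n_P&=\bigl(6+4\cdot3+2(4+6+24+24)\bigr)n=134n.
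\end{align*}
The wye density tends to $768/1063$.
\end{proof}

These trees also disprove the inequality $n_Y\le\frac{107}{40}n_S+\frac52n_P+O(1)$ proposed in~\cite[Section 3]{BEMS}, as its right side is $765.675n+O(1)$.

\section{The optimal bound}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The wye is the only tree with at most five vertices that is neither a path nor a star, and it is covered by Theorem~\ref{thm:wye}.
Let $S$ be any other tree that is neither a path nor a star.
By Proposition~\ref{prop:host}, it suffices to show that $S$ is light.

If all leaves have depth $r$, this follows from Lemmas~\ref{lem:two}, \ref{lem:forks} and~\ref{lem:D}.
If some leaf has depth at most $r-2$, it follows from Lemma~\ref{lem:shallow}.
Otherwise the least depth of a leaf is $r-1$.
Then Lemma~\ref{lem:shallow} or Lemma~\ref{lem:ext} applies, unless $S$ has exactly three leaves, of depths $r-1$, $r$ and $r$.
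Such a tree is a spider $\sd{n,n+1,n'}$ with $n'\ge n+1$, which is light by Lemma~\ref{lem:spider}.
\end{proof}

We have not determined the second largest inducibility, but it lies between $5/7$ and $13/18$.
Indeed, consider a long caterpillar whose internal degrees alternate between $6$ and $2$.
Per period it has $100$ copies of $D_6$, and its other six-vertex subtrees are $20$ copies of $\sd{1,1,1,2}$, $4$ copies of $\sd{1,2,2}$, $6$ stars and $10$ paths.
So the inducibility of $D_6$ is at least $100/140=5/7$.

\end{document}
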